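\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OU}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\begin{document}

\title{Best constants in weighted Rellich inequalities in $L^p$\\ outside the classical range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an explicit two-sided estimate, with absolute constants, for the best constant in the weighted Rellich inequality in $L^p(\R^N)$. It holds for $N\ge2$, $1\le p\le\infty$ and every exponent outside the classical range. The two sides differ by the factor $1+\nu/N$, where $\nu$ is the distance of the exponent from that range. For bounded exponents we compute the best constant up to a factor $1+o(1)$ as $N\to\infty$, uniformly in $p$. This includes the unweighted inequality with $p>N/2$.

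\bigskip\noindent
Mathematics subject classification (2020): 26D10, 35A23, 33C55, 47D07.

\noindent Keywords: Rellich inequalities, best constants, complex hypercontractivity.
\end{abstract}

\section{Introduction}
Rellich's inequality \cite{Re} is the case $p=2$, $\alpha=0$ of
\begin{equation}\label{RI}
\||x|^\alpha\Delta u\|_p\ge C\||x|^{\alpha-2}u\|_p,\qquad u\in C_c^\infty(\R^N\setminus\{0\}).
\end{equation}
Let $C(N,p,\alpha)\ge0$ be the largest admissible constant. The value $(N/p-2+\alpha)(N/p'-\alpha)$ was obtained by Okazawa \cite{Ok} for $\alpha=0$, $1<p<N/2$, by Davies and Hinz \cite{DH} for a range of weights, and by Mitidieri \cite{Mi} on the whole interval $2-N/p<\alpha<N/p'$.

For $\alpha$ outside this interval we denote its distance from it by
$$\nu=\max\{2-N/p-\alpha,\ \alpha-N/p'\},$$
and we put
$$\lambda_s=s(s+N-2),\qquad \mu=\min_{k\in\N_0}|\lambda_k-\lambda_\nu|.$$
Caldiroli and Musina \cite{CM} proved that the best constant is $\mu$ when $p=2$, see also \cite{GM}. Metafune, Sobajima and Spina \cite[Theorem 3.3]{MSS} proved that, for every $1\le p\le\infty$, it is positive exactly when $\mu>0$. In \cite[Section 7.5]{MSS} they placed it between $c(N,\alpha)\mu$ and $\mu$, with a non-explicit $c(N,\alpha)$, and noted that its value was unknown even for $\alpha=0$. The problem is recalled in \cite{MNSS}.

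In this paper we find the size of $C(N,p,\alpha)$ as a function of all three parameters. Set
\begin{equation}\label{par}
\ell=\Big|1-\frac2p\Big|,\quad a=\frac N{\max\{p,p'\}},\quad b=N-a,\quad
E=\Big(\frac{(\nu+b)^{\nu+b}\,a^a}{(\nu+a)^{\nu+a}\,b^b}\Big)^{1/2},
\end{equation}
with $0^0=1$. We show that, for $\nu\le N$,
$$C(N,p,\alpha)\asymp\frac{\mu}{E}\sqrt{1+\ell\nu}$$
with absolute constants. For larger $\nu$ our two bounds differ by the factor $1+\nu/N$. For bounded $\alpha$ and $N\to\infty$ we also find the exact leading term, uniformly in $p$. For example, if $s=N/p\in(1,2)$ is fixed, then
$$C(N,p,0)\sim\frac{8\sqrt\pi}{\Gamma(\frac{s-1}2)}\Big(\frac{2p-N}{8}\Big)^{s/2},$$
whereas the best constant on radial functions grows like $N$. We do not obtain the exact value in a given dimension, and we consider only the Laplacian among the operators studied in \cite{MSS}.

\bigskip
The paper is organized as follows. In Section 2 we state the main estimate and reduce it to a resolvent bound, as in \cite{MSS}. The kernel used there is the Newton kernel minus a Taylor polynomial. Its role in Carleman estimates, and the link with spherical harmonic projections in fixed dimension, go back to \cite{JK,Je}.

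In Section 3 we prove the lower bound. We transfer (\ref{RI}) to the Ornstein--Uhlenbeck operator, in a Gaussian space whose variance depends on $\nu$, and apply the complex hypercontractivity theorem of Weissler and Epperson \cite{We,Ep}. Hermite expansions were used for parabolic Carleman estimates in \cite{Es}, and dimension-free bounds were derived from complex hypercontractivity in \cite{EI}. In Section 4 we prove the upper bound with zonal test functions and the Liouville--Green method \cite{Ol}.

Section 5 contains the asymptotic formula. In Section 6 we consider the unweighted inequality and the projections onto spherical harmonics. Two auxiliary estimates are proved in Appendices A and B.

\bigskip\noindent
\textbf{Notation.} $S$ is the unit sphere of $\R^N$ with its normalized measure, $\Delta_0$ is its Laplace--Beltrami operator, and $P_k$ is the orthogonal projection onto spherical harmonics of degree $k$. Norms of operators on $L^p$ are denoted by $\|\cdot\|_p$. Unless otherwise stated, $\lesssim$, $\asymp$ and $O(\cdot)$ involve absolute constants. We write
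$$n=\lfloor\nu\rfloor,\qquad\delta={\rm dist}(\nu,\N_0),\qquad M=1+\nu/N,$$
so that $\mu\asymp\delta(\nu+N-2)$. The standard Gaussian measure on $\R^N$ is $\gamma$, $G$ is a standard real Gaussian variable, and the Hermite polynomials are defined by $e^{\rho y-\rho^2/2}=\sum_k\rho^kH_k(y)/k!$.

\section{Best constants in $L^p(\R^N)$}
\subsection{The main estimate}

\begin{teo}\label{main}
There is an absolute constant $c>0$ such that, for every $N\ge2$, $1\le p\le\infty$ and $\alpha\notin[2-N/p,N/p']$,
\begin{equation}\label{two}
c\,\Theta\le C(N,p,\alpha)\le c^{-1}\Big(1+\frac\nu N\Big)\Theta,\qquad
\Theta=\frac\mu E\sqrt{1+\ell\min\{\nu,N\}}.
\end{equation}
\end{teo}

\begin{os}{\rm
Since
\begin{equation}\label{logE}
\log E^2=\int_0^\nu\log\frac{y+b}{y+a}\,dy,
\end{equation}
we have $E=1$ for $p=2$. For $p\ge2$ and $\nu\le\nu_0$ we have $y+b\asymp N$ and $N/(1+a)\asymp\min\{p,N\}$. Hence, with constants depending on $\nu_0$,
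\begin{equation}\label{Esmall}
E\asymp\min\{p,N\}^{\nu/2}.
\end{equation}}
\end{os}

If $\nu\in\N$, all terms in (\ref{two}) vanish by \cite{MSS}. From now on $\nu\notin\N_0$.

\subsection{Reduction to the cylinder}
Put $u=|x|^\nu v$, $t=\log|x|$ if $\alpha<2-N/p$, and $u=|x|^{2-N-\nu}v$, $t=-\log|x|$ if $\alpha>N/p'$. In both cases (\ref{RI}) becomes
$$\|\mathcal Av\|_p\ge C\|v\|_p,\qquad \mathcal A=-\partial_t^2-(2\nu+N-2)\partial_t-\Delta_0-\lambda_\nu,$$
for $v\in C_c^\infty(\R\times S)$. By \cite[proof of Theorem 3.1]{MSS}, the closure of $\mathcal A$ in $L^p(\R\times S)$, or in $C_0$ if $p=\infty$, has a bounded inverse $T$, and
$$C(N,p,\alpha)=\|T\|_p^{-1}.$$

The reflection $t\mapsto-t$ conjugates $T$ to its adjoint. Hence $\|T\|_p=\|T\|_{p'}$ and, by interpolation, $\|T\|_p\le\|T\|_\infty$. \emph{We may therefore assume $p\ge2$ and $\alpha=2-N/p-\nu$.} Test functions $\zeta(\eps t)g(\omega)$ with $\eps\to0$ give
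\begin{equation}\label{TR}
\|T\|_p\ge\|R\|_p\ge1/\mu,\qquad R=(-\Delta_0-\lambda_\nu)^{-1}\ \text{ on }L^p(S).
\end{equation}

On the range of $P_k$ we have
\begin{equation}\label{fact}
\mathcal A=(k-\nu-\partial_t)(k+\nu+N-2+\partial_t).
\end{equation}
Let $N\ge3$ and $\epsilon_k=\frac{N-2}{2k+N-2}$. The kernel of $\epsilon_kP_k$ is $C_k(\omega\cdot\omega')$, where $C_k$ is the Gegenbauer polynomial of index $(N-2)/2$. Let $\mathcal G_r$ have kernel $|\omega-r\omega'|^{2-N}$. Then $\mathcal G_r=\sum_kr^k\epsilon_kP_k$ for $r<1$, $\mathcal G_r=r^{2-N}\mathcal G_{1/r}$, and $\|\mathcal G_r\|_p=\min\{1,r^{2-N}\}$. Inverting (\ref{fact}) by partial fractions we get
$$(N-2)Tf(t)=\int_0^\infty r^{-\nu}\Big(\mathcal G_r-\sum_{k\le n}r^k\epsilon_kP_k\Big)f(t-\log r)\,\frac{dr}r.$$
Fix $m\ge\min\{p,N\}$ and put $Q_k=m^{-k/2}\epsilon_kP_k$, $r=\rho/\sqrt m$. Up to a translation in $t$, the operator $(N-2)m^{-\nu/2}T$ is
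\begin{equation}\label{ker}
f\mapsto\int_0^\infty K_\rho f(t-\log\rho)\frac{d\rho}\rho,\qquad
K_\rho=\rho^{-\nu}\Big(\mathcal G_{\rho/\sqrt m}-\sum_{k\le n}\rho^kQ_k\Big).
\end{equation}
For $\rho<\sqrt m$ we have $K_\rho=\sum_{k>n}\rho^{k-\nu}Q_k$.

\begin{lem}\label{small}
Let $N\ge3$, $p\ge2$ and $\nu\le\nu_0$. Then $\|Q_k\|_p\le1$ and, with constants depending only on $\nu_0$:
\begin{itemize}
\item[(i)] $\|K_\rho\|_p\lesssim\min\{\rho^{n+1-\nu},\rho^{n-\nu}\}$, and hence $\|T\|_p\lesssim m^{\nu/2}/(\delta N)$;
\item[(ii)] if $j\in\N$ and $|\nu-j|\le1/2$, then $(N-2)m^{-\nu/2}\|T\|_p=\delta^{-1}\|Q_j\|_p+O(1)$.
\end{itemize}
\end{lem}
{\sc Proof.} A homogeneous harmonic polynomial $Y$ of degree $k$ belongs to the $k$-th Wiener chaos. Nelson's inequality \cite{Ne} gives $\|Y\|_{L^p(\gamma)}\le(p-1)^{k/2}\|Y\|_{L^2(\gamma)}$. Polar coordinates and H\"older's inequality in the radial variable give the same bound on $S$. Moreover
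\begin{equation}\label{dim}
\|P_k\|_{L^2\to L^\infty}^2={\rm rank}\,P_k\le\binom{N+k-1}k\le N^k.
\end{equation}
Thus $\|Q_k\|_p\le1$. For (i), sum the series if $\rho\le1/2$, and use (\ref{ker}) with $\|\mathcal G_r\|_p\le1$ if $\rho>1/2$.

For (ii), subtract from $K_\rho$ the term $\rho^{j-\nu}1_{\{\rho<1\}}Q_j$ if $\nu<j$, and the term $-\rho^{j-\nu}1_{\{\rho>1\}}Q_j$ if $\nu>j$. By the same bounds the remainder has norm $\lesssim\min\{\rho^{1/2},\rho^{-1/2}\}$. The subtracted term gives $\pm Q_j$ tensored with a positive convolution of mass $1/\delta$, and this operator has norm $\|Q_j\|_p/\delta$. \qed

By (i) the kernel of $T$ is integrable, so $T$ has the same norm on $C_0$ and on $L^\infty$.

\section{Proof of Theorem \ref{main}: Part I}
We prove the left inequality in (\ref{two}).

Suppose first that $\nu<3$. If $N\ge3$, the claim follows from Lemma \ref{small} (i) and (\ref{Esmall}). If $N=2$, then $\|P_k\|_p\le\sqrt2$, and (\ref{fact}) gives $\|T\|_p\le\sqrt2\sum_k|k^2-\nu^2|^{-1}\lesssim1/\mu$.

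Now let $\nu\ge3$. We may assume $2<p<\infty$, since for fixed $v$ and $\nu$ the inequality passes to the limits $p\to2$ and $p\to\infty$. Set
\begin{equation}\label{q}
q=\cos\psi=\frac{\ell N}{2\nu+N},\quad 0<\psi<\frac\pi2,\qquad\eta=\frac{1-q}2=\frac{\nu+a}{2\nu+N}.
\end{equation}
Let $\mathcal X$ be the space with norm $\|e^{-\eta|x|^2/2}f\|_{L^p(\R^N)}$. Let $\OU=-\Delta+x\cdot\nabla$, and for $|z|\le1$ let $z^\OU$ be multiplication by $z^k$ on the $k$-th Wiener chaos. The following estimate is proved in Appendix A.

\begin{lem}\label{mehler}
Let $z=\tanh\frac{\sigma+i\psi}2$ with $\sigma>0$, and put $y=\sinh\sigma/\sin\psi$, $y_1=\sqrt3/\sin\psi$. Then
$$|z|^{-\nu}\|z^\OU\|_{\mathcal X\to\mathcal X}\le E\,\big(1+\min\{y,y_1\}^2\big)^{-\nu q/12}.$$
\end{lem}

\noindent\emph{Step 1: transference.} For $u\in C_c^\infty(\R^N\setminus\{0\})$ put
$$U(s,x)=e^{-\nu s}u(e^sx),\qquad F(s,x)=e^{(2-\nu)s}(\Delta u)(e^sx).$$
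Then $\Delta U=F$ and $x\cdot\nabla U=(\partial_s+\nu)U$, so that
\begin{equation}\label{parab}
(\OU-\nu-\partial_s)U=-F.
\end{equation}
We change variables in $x$ and then integrate in $s$. With $w_\nu=\frac12\Gamma(\frac{\nu p+N}2)(\frac{p\eta}2)^{-(\nu p+N)/2}$, this gives
$$\|U\|^p_{L^p(\R;\mathcal X)}=w_\nu\||x|^{\alpha-2}u\|_p^p,\qquad
\|F\|^p_{L^p(\R;\mathcal X)}=w_{\nu-2}\||x|^\alpha\Delta u\|_p^p.$$
By Jensen's inequality $\Gamma(y+p)\ge y^p\Gamma(y)$ for $y>0$. Therefore
\begin{equation}\label{ratio}
\Big(\frac{w_\nu}{w_{\nu-2}}\Big)^{1/p}\ge\frac{\nu-2+a}\eta\ge\frac{2\nu+N}3.
\end{equation}

\noindent\emph{Step 2: a contour integral.} Let $\mathcal C$ be the positively oriented curve formed by the arcs $\tanh\frac{\sigma\pm i\psi}2$, $\sigma\in\R$. It lies in the closed unit disc and encloses $(-1,1)$. We claim that
\begin{equation}\label{cauchy}
U(s)=-\frac1{2\pi i}\int_0^\infty\oint_{\mathcal C}r^{-\nu}\frac{(r/z)^{n+1}}{z-r}\,z^\OU F(s-\log r)\,dz\,\frac{dr}r.
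\end{equation}
Both $U$ and $F$ are bounded functions of $s$ with values in $L^2(\gamma)$. The integral converges absolutely in this space, because
\begin{equation}\label{rint}
\int_0^\infty\frac{r^{n-\nu}}{|z-r|}\,dr\lesssim|z|^{n-\nu}\Big(\frac1\delta+\log\frac2{|\sin\arg z|}\Big).
\end{equation}
The integral $\frac1{2\pi i}\oint_{\mathcal C}z^k\frac{(r/z)^{n+1}}{z-r}dz$ equals $r^k1_{\{k>n\}}$ for $r<1$, and $-r^k1_{\{k\le n\}}$ for $r>1$. Hence on each chaos the right side of (\ref{cauchy}) is the unique bounded solution of (\ref{parab}). This proves the claim.

\medskip\noindent\emph{Step 3: the estimate.} The norm of $z^\OU$ is unchanged by $z\mapsto-z$ and $z\mapsto\bar z$. On the arc of Lemma \ref{mehler} we have $z=(\sinh\sigma+i\sin\psi)/(\cosh\sigma+q)$, and
$$|\sin\arg z|=\frac1{\sqrt{1+y^2}},\qquad\frac{|dz|}{|z|}=\frac{dy}{\sqrt{(1+y^2)(1+y^2\sin^2\psi)}}.$$
Put $j=\nu q/12$. Minkowski's inequality, (\ref{rint}) and Lemma \ref{mehler} give $\|U\|\lesssim\delta^{-1}EI\|F\|$ in $L^p(\R;\mathcal X)$, where
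$$I=\int_0^{y_1}\frac{\log(2+y)}{(1+y^2)^{j+1/2}}\,dy+\frac{\log(2+y_1)}{(1+y_1^2)^{j}}.$$
The last term bounds the contribution of $y>y_1$. If $q\ge1/2$ then $j\ge1/8$, and if $q<1/2$ then $\sqrt3\le y_1\le2$. In both cases $I\lesssim(1+j)^{-1/2}$. Since $j\asymp\ell\min\{\nu,N\}$ and $\mu\asymp\delta(2\nu+N)$, inequality (\ref{ratio}) yields $C(N,p,\alpha)\gtrsim\Theta$. \qed

\section{Proof of Theorem \ref{main}: Part II}
By (\ref{TR}) it suffices to prove
\begin{equation}\label{goal}
\mu\|R\|_p\gtrsim\frac E{M\sqrt{1+\ell\min\{\nu,N\}}}
\end{equation}
for $2\le p<\infty$. The case $p=\infty$ then follows from $\|T\|_\infty\ge\|T\|_p$.

We first note two consequences of (\ref{logE}). If $\ell\le1/2$ and $\ell\nu\le1$, then $E^2\le(\frac{1+\ell}{1-\ell})^\nu\lesssim1$. Next,
\begin{equation}\label{Etriv}
E\lesssim M^{N\ell/2}\qquad\text{if }N\ell\le5.
\end{equation}
Indeed, the integrand in (\ref{logE}) is $\log(1+\frac{N\ell}{y+a})\le N\ell/y$. Its integral over $(0,N)$ is bounded, since either $a\ge N/4$ or $N\le10$.

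As $\mu\|R\|_p\ge1$, only the following two cases remain.
\begin{itemize}
\item[(A)] $2<N\ell\le5$ and $\nu>N$.
\item[(B)] $N\ell>5$, and either $\ell>1/2$ or $\ell\nu>1$.
\end{itemize}
In particular $N\ge3$.

\subsection{Zonal test functions}
Put $x=\omega_1=\tanh\xi$ and
$$B=\frac{N-3}2,\qquad A^2=(\nu+B)(\nu+B+1),\qquad\beta=B-\frac{N-1}p=\frac{(N-1)\ell}2-1,$$
$$\Lambda^2=A^2-B^2\asymp(1+\nu)(N+\nu),\qquad V(\xi)=B^2-\frac{A^2}{\cosh^2\xi}=A^2x^2-\Lambda^2.$$
The measure of $S$ is a multiple of $\cosh^{1-N}\xi\,d\xi$, and
$$(\Delta_0+\lambda_\nu)\big(\cosh^B\xi\;y\big)=\cosh^{B+2}\xi\;(y''-Vy).$$
We call a real solution of $y''=Vy$ normalized if $\Lambda y(0)^2+\Lambda^{-1}y'(0)^2=1$.

Let $\varphi$ be a normalized solution for which $\cosh^B\xi\,\varphi$ is a multiple of
$${}_2F_1\Big(-\nu,\nu+N-2;\frac{N-1}2;\frac{1-x}2\Big),$$
so that it is smooth at the pole $x=1$. Gauss's formula for ${}_2F_1$ at $1/2$ gives
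$$\Big|\frac{\varphi'(0)}{\varphi(0)}\Big|=2\Big|\tan\frac{\pi\nu}2\Big|\,
\frac{\Gamma(1+\frac\nu2)\Gamma(\frac{\nu+N-1}2)}{\Gamma(\frac{1+\nu}2)\Gamma(\frac{\nu+N-2}2)}\asymp\Lambda\Big|\tan\frac{\pi\nu}2\Big|.$$
Let $\phi$ be a normalized even or odd solution, according to the parity of an integer nearest to $\nu$. Then the Wronskian $W$ of $\varphi$ and $\phi$ satisfies $|W|\lesssim\delta$.

For $\xi_1>0$ and $f\in C_c^\infty(0,\xi_1)$, the function
$$y=W^{-1}\Big(\varphi\int_0^\xi\phi f+\phi\int_\xi^\infty\varphi f\Big)$$
solves $y''-Vy=\pm f$ on $(0,\infty)$. If we extend it with the parity of $\phi$, then $\cosh^B\xi\,y$ is smooth on $S$. Optimizing in $f$ we obtain
\begin{equation}\label{green}
\|R\|_p\gtrsim\delta^{-1}\|\phi\cosh^{-\beta-2}\|_{L^{p'}(0,\xi_1)}\,\|\varphi\cosh^\beta\|_{L^p(\xi_1,\infty)}.
\end{equation}

For $N\ge4$ let $\xi_0>0$ be the zero of $V$, so that $\cosh\xi_0=A/B$. Put
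$$x_0=\tanh\xi_0=\frac\Lambda A,\qquad h=Bx_0^2\asymp\frac{1+\nu}M\gtrsim1,\qquad\eps=(B^2x_0)^{-1/3}=x_0h^{-2/3},$$
$$\chi=(|V|+\eps^{-2})^{1/2},\qquad Z(\xi)=\int_0^\xi\sqrt{V_+}.$$
Note that $\xi_0\ge x_0$, and that
\begin{equation}\label{near}
\chi\asymp\Lambda\ \text{ on }[0,x_0/2],\qquad x\asymp x_0,\ \ V'\asymp B^2x_0\ \text{ if }|\xi-\xi_0|\le x_0/2.
\end{equation}
For $N=3$ we work only on $[0,\xi_0]$, with $\xi_0=\log A$, $x_0=1$, $\chi=|V|^{1/2}$ and $Z=0$. The next lemma is proved in Appendix B.

\begin{lem}\label{wkb}
Let $y$ be a normalized solution. Let $I\subset[0,\infty)$ be an interval on which $\chi\asymp\bar\chi$ for a number $\bar\chi\gtrsim1/|I|$. If $\varpi>0$ and $|\varpi'|\lesssim\bar\chi\varpi$ on $I$, then for every $r\ge1$
$$\|\varpi y\|_{L^r(I)}\gtrsim\bar\chi^{-1/2}|I|^{1/r}\inf_I\varpi e^{-Z}.$$
\end{lem}

\subsection{Case (A)}
Here $|\beta|\le3/2$, $x_0\asymp1$ and $\Lambda\asymp NM$. Take $\xi_1=x_0/4$ and $I=[\xi_0-x_0/2,\xi_0-x_0/4]$. On $I$ we have $\chi\asymp N$ and $\cosh\xi\asymp M$. We apply Lemma \ref{wkb} to $\phi$ on $[0,\xi_1]$ and to $\varphi$ on $I$. Then (\ref{green}) gives
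$$\mu\|R\|_p\gtrsim NM\,\Lambda^{-1/2}N^{-1/2}M^\beta\asymp M^{\beta+1/2}\ge M^{N\ell/2-1}.$$
By (\ref{Etriv}) this proves (\ref{goal}).

\subsection{Case (B)}
Now $1<\beta<B$, $\beta\asymp N\ell$ and $\beta x_0^2\asymp\ell h\gtrsim1$. Choose $\xi_1\asymp\beta^{-1/2}$ with $\xi_1\le x_0/2$. Since $\Lambda^2\ge B>\beta$, Lemma \ref{wkb} gives
\begin{equation}\label{first}
\|\phi\cosh^{-\beta-2}\|_{L^{p'}(0,\xi_1)}\gtrsim\Lambda^{-1/2}\beta^{-1/(2p')}.
\end{equation}
The function $\Psi=\beta\log\cosh\xi-Z$ attains its maximum $\Psi_*$ at the point $\xi_*\ge\xi_0$ where $\sqrt V=\beta x$. This point is given by $x_*=\tanh\xi_*=\Lambda(A^2-\beta^2)^{-1/2}$. Since $\partial_\beta\Psi_*=\log\cosh\xi_*$, and $\Psi_*=0$ for $\beta=0$, we get
\begin{equation}\label{action}
2\Psi_*=\int_0^\beta\log\frac{A^2-s^2}{B^2-s^2}\,ds=\int_B^A\log\frac{s+\beta}{s-\beta}\,ds.
\end{equation}
Put $D=\sqrt\beta/B$, so that $\eps^{-3}=\beta x_0D^{-2}$ and $(\beta x_0D)^2=(\beta/B)^3h$. We claim that
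\begin{equation}\label{second}
\|\varphi\cosh^\beta\|_{L^p(\xi_1,\infty)}\gtrsim e^{\Psi_*}(\beta x_*)^{-1/2}D^{1/p}.
\end{equation}
Fix an absolute $c_0>0$ so small that $\beta x_0D<c_0$ implies $\beta\le B/2$.

Suppose that $\beta x_*D\ge c_0$, and let $I=[\xi_*,\xi_*+D]$. On $I$ we have $\sqrt V\ge\beta x$, hence
$$0\le(\sqrt V)'=\frac{A^2x(1-x^2)}{\sqrt V}\le\frac{B^2}\beta=D^{-2}.$$
It follows that $\Psi\ge\Psi_*-1/2$ and $\chi\asymp\sqrt V\asymp\beta x_*$ on $I$. Lemma \ref{wkb} gives (\ref{second}).

Suppose that $\beta x_*D<c_0$. Then $\beta\le B/2$, $x_*\asymp x_0$, and
$$\Psi_*-\Psi(\xi_0)=\frac12\int_0^\beta\log\Big(1+\frac{s^2x_0^2}{B^2-s^2}\Big)ds\lesssim(\beta x_0D)^2\lesssim1.$$
Choose $d\asymp1/(\beta x_0)$ with $d\le x_0/4$, and let $I=[\xi_0-2d,\xi_0-d]$. By (\ref{near}) we have $\chi\asymp1/D$ and $\Psi\ge\Psi_*-O(1)$ on $I$. Lemma \ref{wkb} gives the lower bound
$$e^{\Psi_*}D^{1/2}(\beta x_0)^{-1/p}=e^{\Psi_*}(\beta x_0)^{-1/2}D^{1/p}(\beta x_0D)^{\ell/2}.$$
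The last factor is $\gtrsim\ell^{3\ell/4}\gtrsim1$, and (\ref{second}) follows.

We combine (\ref{green}), (\ref{first}) and (\ref{second}), using $\beta^{-\ell/2}B^{-1/p}\ge B^{-1/2}$. The result is
\begin{equation}\label{almost}
\|R\|_p\gtrsim\frac{e^{\Psi_*}(A^2-\beta^2)^{1/4}}{\delta\Lambda\sqrt{\beta B}}.
\end{equation}
Split the last integral in (\ref{action}) at $s=B+\nu$. Since $B-\beta\le a$ and $B+\beta\ge b-3$, the first part is at least $\log E^2-3\log(1+\nu/B)$. For the second part we use
$$A-B-\nu\ge\frac12-\frac1{8(B+\nu)},\qquad\frac{A+\beta}{A-\beta}\lesssim B+\nu.$$
As the integrand is decreasing, this part is at least $\frac12\log\frac{A+\beta}{A-\beta}-O(1)$. Hence the numerator in (\ref{almost}) is $\gtrsim EM^{-3/2}\sqrt A$. Finally $\Lambda^2/A\asymp hM$, $\sqrt{\beta B}\asymp N\sqrt\ell$ and $\mu\asymp\delta NM$. Therefore
$$\mu\|R\|_p\gtrsim\frac E{M\sqrt{\ell h}},$$
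which implies (\ref{goal}). The proof of Theorem \ref{main} is complete. \qed

\section{Best constants in high dimension}
For $\nu>0$, $\nu\notin\N$, define
$$\kappa(\nu)=\int_0^\infty\Ex\Big|e^{\rho G-\rho^2/2}-\sum_{k<\nu}\frac{\rho^k}{k!}H_k(G)\Big|\frac{d\rho}{\rho^{1+\nu}},$$
$$\tau(\nu,a)=\max_{0\le x\le1}x^\nu(1-x^2)^{a/2}=\Big(\frac{\nu^\nu a^a}{(\nu+a)^{\nu+a}}\Big)^{1/2}.$$
Since $\Ex|e^{\rho G-\rho^2/2}-1|=2\,\mathbb P(2|G|<\rho)$, we have
\begin{equation}\label{kappa}
\kappa(\nu)=\frac{2^{1-3\nu/2}}{\nu\sqrt\pi}\,\Gamma\Big(\frac{1-\nu}2\Big),\qquad0<\nu<1.
\end{equation}

\begin{teo}\label{asym}
Let $\alpha_0>0$. As $N\to\infty$,
$$\frac N{C(N,p,\alpha)}=(1+o(1))\Big(\kappa(\nu)\,\tau(\nu,a)\,N^{\nu/2}-\frac1\nu\Big),$$
uniformly over all $|\alpha|\le\alpha_0$ and $1\le p\le\infty$ such that $\nu>0$, $\nu\notin\N$.
\end{teo}

Under these assumptions $\nu$ and $a$ are at most $\alpha_0+2$. It suffices to argue along sequences with $p\ge2$, $\nu\to\nu_*$ and $a=N/p\to a_*$. We take $m=N$ in (\ref{ker}). The next lemma shows that, in the limit, only finitely many directions of $\R^N$ matter.

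\begin{lem}\label{finite}
Let $(\Omega,ds)$ be a finite measure space and let $c_0,\dots,c_J$ be bounded measurable real functions on it, all independent of $N$. Put
$$\mathcal Bf=\int_\Omega\sum_{k\le J}c_k(s)Q_kf(s)\,ds,\qquad
\mathcal I(x)=\int_\Omega\Ex\Big|\sum_{k\le J}c_k(s)x^k\frac{H_k(G)}{k!}\Big|\,ds.$$
Then
$$\|\mathcal B\|_{L^p(\Omega\times S)\to L^p(S)}\to\max_{0\le x\le1}(1-x^2)^{a_*/2}\mathcal I(x).$$
\end{lem}
{\sc Proof.} Here constants may depend on $\Omega$ and on the $c_k$. Let $\|f\|_p\lesssim1$, so that $\|f\|_2\lesssim1$. The function $\mathcal Bf$ is the restriction to $S$ of a harmonic polynomial $U=\sum_kU_k$, where $U_k(x)=\langle\mathsf U_k,x^{\otimes k}\rangle$ with $\mathsf U_k$ a symmetric tensor. The Hilbert--Schmidt norms satisfy
$$k!\,|\mathsf U_k|^2=\|U_k\|_{L^2(\gamma)}^2=N(N+2)\cdots(N+2k-2)\|U_k\|_{L^2(S)}^2\lesssim1.$$
Let $\mathsf U_ke$ denote contraction with $e\in\R^N$. The quadratic form $\mathfrak q(e)=\sum_{k\ge1}|\mathsf U_ke|^2$ has bounded trace, and
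\begin{equation}\label{grad}
|\partial_eU(x)|\lesssim\mathfrak q(e)^{1/2},\qquad|x|\le1.
\end{equation}

Put $k_x(s,\omega)=\sum_kc_k(s)x^kN^{-k/2}C_k(\omega_1)$ for $0\le x\le1$. Then $U(xe_1)=\iint k_xf$, and a rotated formula holds in every direction. The polynomials $N^{-k/2}C_k(y/\sqrt N)$ converge coefficientwise to $H_k(y)/k!$. Also $\sqrt N\omega_1\to G$ in law, with uniformly bounded moments. Hence $\|k_x\|_1\to\mathcal I(x)$ uniformly in $x$, and $\|k_x\|_2\lesssim1$. As $p'\to1$, H\"older's inequality gives
$$|U(x)|\le\mathcal I(|x|)+o(1)\qquad\text{if }\|f\|_p\le1,\ |x|\le1.$$

Fix $\eps\in(0,1)$. Let $\Pi$ be an orthogonal projection of rank $i$, $1\le i\lesssim\eps^{-2}$, whose range contains the eigenvectors of $\mathfrak q$ with eigenvalue greater than $\eps^2$. By (\ref{grad}),
$$|U(\omega)|\le\mathcal I(|\Pi\omega|)+O(\eps)+o(1).$$
The density of $|\Pi\omega|$ is proportional to $x^{i-1}(1-x^2)^{(N-i-2)/2}$. Its normalizing constant is polynomially bounded in $N$, and $p\gtrsim N$. By Laplace's method $\|\mathcal I(|\Pi\omega|)\|_p$ tends to the maximum in the statement. Letting $\eps\to0$ gives the upper bound.

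For the lower bound fix $x\in(0,1)$ and take $f={\rm sign}\,k_x$. Then $\|f\|_p\le1+o(1)$ and $U(xe_1)\to\mathcal I(x)$. The form $\mathfrak q$ is invariant under the orthogonal maps fixing $e_1$, so $\mathfrak q(e)\lesssim|e|^2/N$ for $e\perp e_1$. By (\ref{grad}), $U\ge\mathcal I(x)-O(\eps)-o(1)$ on $\{|\omega_1-x|\le\eps\}$. The indicator of this set has $L^p$ norm at least $(1-x^2)^{a_*/2}-o(1)$, and the claim follows. \qed

\noindent{\sc Proof of Theorem \ref{asym}.}
\emph{Case 1: $\nu_*\notin\N_0$.} By Lemma \ref{small} (i), restricting (\ref{ker}) to $1/L\le\rho\le L$ changes its norm by a quantity which tends to $0$ as $L\to\infty$, uniformly in $N$. For fixed $L$ and large $N$, (\ref{dim}) and the Cauchy--Schwarz inequality give
$$\sum_{k>J}L^k\|Q_k\|_p\le2^{-J}(1-4L^2/N)^{-N/2}.$$
So we may also discard the terms $k>J$, and then replace $\nu$ by $\nu_*$. What remains is
$$T'f(t)=\mathcal B\big(f(t+\cdot)\big),\qquad\Omega=[-\log L,\log L],\qquad c_k(s)=e^{(\nu_*-k)s}1_{\{k>n\}}.$$

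By Fubini's theorem $\|T'\|_p\le|\Omega|^{1/p}\|\mathcal B\|$. Conversely, if $f$ is supported in $\Omega\times S$ and $|t|\le1$, then $\|T'f(t)-\mathcal Bf\|_p\le c(L,J)|t|^{1/2}\|f\|_p$. Integrating over $|t|\le\eps$ and using $p\to\infty$ and then $\eps\to0$, we conclude that $\|T'\|_p=\|\mathcal B\|+o(1)$.

When $J\to\infty$ and then $L\to\infty$, the function $\mathcal I(x)$ tends to $x^{\nu_*}\kappa(\nu_*)$ uniformly on $[0,1]$. Lemma \ref{finite} gives
$$N^{1-\nu/2}\|T\|_p\to\kappa(\nu_*)\tau(\nu_*,a_*).$$
The term $1/\nu$ is negligible in this case.

\medskip\noindent\emph{Case 2: $\nu_*=j\in\N$.} Lemma \ref{small} (ii), and Lemma \ref{finite} with $\Omega$ a point, give
$$\delta N^{1-\nu/2}\|T\|_p\to\tau(j,a_*)\,\Ex|H_j(G)|/j!.$$
The splitting used for Lemma \ref{small} (ii), applied to the integral defining $\kappa$, gives $\delta\kappa(\nu)\to\Ex|H_j(G)|/j!$. The claim follows.

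\medskip\noindent\emph{Case 3: $\nu_*=0$.} Now $\kappa(\nu)\sim2/\nu$, $\tau(\nu,a)\to1$ and $\lambda_\nu\sim\nu N$. We must show that $\lambda_\nu\|T\|_p\sim2N^{\nu/2}-1$. The norm of $\rho^\nu K_\rho$ is at most $2\rho$ for $\rho\le1/2$, at most $2$ for $\rho\le\sqrt N$, and at most $1+(\rho/\sqrt N)^{2-N}$ for $\rho>\sqrt N$. Integrating,
$$(N-2)\|T\|_p\le\nu^{-1}\big(2^{1+\nu}N^{\nu/2}-1\big)+O(N^{\nu/2}).$$

For the converse fix $L\ge1$ and put $\vartheta=(1+Nx^2/L^2)^{-1}$, $w=\vartheta^{-\nu/2}$, where $x=\omega_1$. For $\nu\le1$ we have
$$xw'=\nu w(1-\vartheta),\quad|w''|\le\nu N/L^2,\quad0<w\vartheta\le1,\quad w\le\sqrt{1+N}.$$
Since $\Delta_0w=(1-x^2)w''-(N-1)xw'$, the function $g=2w-1$ satisfies
$$|(\Delta_0+\lambda_\nu)g|=\lambda_\nu\big|2w\vartheta-1+O(L^{-2}+N^{-1/2})\big|\le\lambda_\nu\big(1+O(L^{-2}+N^{-1/2})\big).$$
Moreover $\|g\|_p\ge2L^{-\nu}N^{\nu/2}\||\omega_1|^\nu\|_p-1$. Here $\||\omega_1|^\nu\|_p\to1$, because its lower limit is at least $(1-x^2)^{a_*/2}$ for every $x\in(0,1)$. We apply (\ref{TR}) and let $L\to\infty$. \qed

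\section{Special cases}
\subsection{The unweighted inequality}
\begin{cor}
Let $N\ge3$, $p>N/2$ and $s=N/p$.
\begin{itemize}
\item[(i)] With absolute constants, $C(N,p,0)\asymp s\,|1-s|\,(2-s)\,N^{s/2}$.
\item[(ii)] If $s\in(0,2)\setminus\{1\}$ is fixed and $N\to\infty$, then
$$C(N,p,0)\sim\frac{2N^{s/2}}{\kappa(2-s)\,(2-s)^{1-s/2}\,s^{s/2}}.$$
For $1<s<2$ the right side equals $8\sqrt\pi\,\Gamma(\frac{s-1}2)^{-1}(\frac{2p-N}8)^{s/2}$.
\item[(iii)] As $N\to\infty$, the ratio of $C(N,p,0)$ to the radial constant $(2-s)(N-s)$ tends to $1$ if and only if $(2-s)\log N\to0$.
\end{itemize}
\end{cor}
{\sc Proof.} Here $\nu=2-s$. Part (i) follows from Theorem \ref{main} and (\ref{Esmall}), and (ii) from Theorem \ref{asym} and (\ref{kappa}). In (iii) the ratio is asymptotic to $(2N^{\nu/2}-1)^{-1}$ when $\nu\to0$, by Case 3 above. When $\nu$ stays away from $0$, it tends to $0$ by (i). \qed

\subsection{Projections onto spherical harmonics}
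For fixed $N\ge3$ and $p$, Lemma \ref{small} (ii) shows that $\mu\|T\|_p\to\|P_j\|_p$ as $\nu\to j\in\N$. Theorem \ref{main} therefore has the following consequence.

\begin{cor}
Let $N\ge3$, $1\le p\le\infty$ and $1\le j\le N$, and define $E$ by (\ref{par}) with $\nu=j$. Then $\|P_j\|_p\asymp E/\sqrt{1+\ell j}$, with absolute constants.
\end{cor}

For $p=\infty$ and fixed $j$, the Hermite limit appearing in Case 2 is known from the study of projection constants, see \cite{D2}.

\begin{os}{\rm
In (\ref{two}) the factor $1+\nu/N$ cannot be replaced by a smaller power of itself. Indeed, for $p=\infty$ and fixed $N\ge3$, the norm $\|P_j\|_\infty$ has order $j^{(N-2)/2}$, see \cite{D1}, while $E$ has order $j^{N/2}$. So the upper bound has the correct order for $\nu$ close to $j$. The lower bound has the correct order for $p=2$.

Theorem \ref{main} does not decide where $C(N,p,\alpha)$ lies between its two bounds when $\nu/N\to\infty$. An answer for all $p$ would determine the growth of $\|P_j\|_p$ in fixed dimension. For $p$ near $2$ this is a problem of Bochner--Riesz type, see \cite{So,KL}.}
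\end{os}

\section*{Appendix A: The Mehler operator in $\mathcal X$}
We use the theorem of Weissler and Epperson \cite{We,Ep}: \emph{for $2\le p<\infty$ and every $N$, the operator $z^\OU$ is a contraction of $L^p(\gamma)$ whenever $\ell|1-z^2|\le1-|z|^2$.} General Gaussian kernels are treated in \cite{Li}; we need only a rescaling.

\medskip\noindent{\sc Proof of Lemma \ref{mehler}.} The kernel of $z^\OU$ is
$$(2\pi(1-z^2))^{-N/2}\exp\Big(-\frac{|x'|^2-2z\,x\cdot x'+z^2|x|^2}{2(1-z^2)}\Big).$$
With $X=\cosh\sigma$ we have
$$\frac1{1-z^2}=\frac{\cosh(\sigma+i\psi)+1}2,\qquad\frac z{1-z^2}=\frac{\sinh(\sigma+i\psi)}2,$$
$$|1-z^2|=\frac2{X+q},\qquad|z|^2=\frac{X-q}{X+q}.$$
Conjugate the kernel by $e^{-\eta|x|^2/2}$. Up to factors of modulus one depending on $x$ alone or on $x'$ alone, it becomes
$$\Big(\frac{X+q}{4\pi}\Big)^{N/2}\exp\Big(-\frac{|\xi-\xi'|^2}2+i\theta\,\xi\cdot\xi'\Big),$$
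where $\xi=\sqrt{q(X-1)/2}\,x$, $\xi'=\sqrt{q(X+1)/2}\,x'$ and $\theta=\tan\psi\coth\sigma$. By scaling,
$$\|z^\OU\|_{\mathcal X\to\mathcal X}=\mathfrak m(\theta)F_q(X)^{N/2},\qquad F_q(X)=\frac{X+q}{q(X-1)^{1/p}(X+1)^{1/p'}},$$
where $\mathfrak m(\theta)$ depends only on $\theta$, $p$ and $N$.

This computation is valid for every $q=\cos\psi\in(0,1)$, with $\eta=(1-q)/2$. For $q=\ell$ the space is $L^p(\gamma)$ and $\ell|1-z^2|=1-|z|^2$, so the norm is at most $1$. Returning to (\ref{q}), define $X'=\cosh\sigma'$ by
$$\tanh\sigma'=\sqrt\varrho\,\tanh\sigma,\qquad\varrho=\frac{q^2(1-\ell^2)}{\ell^2(1-q^2)}=\frac{ab}{(\nu+a)(\nu+b)}<1.$$
The pairs $(\sigma,q)$ and $(\sigma',\ell)$ give the same $\theta$. Hence $\mathfrak m(\theta)\le F_\ell(X')^{-N/2}$. As $\nu/N=(\ell-q)/(2q)$, we obtain
$$|z|^{-\nu}\|z^\OU\|\le\Phi:=\Big(\frac{\Phi_q(X)}{\Phi_\ell(X')}\Big)^{N/2},\qquad\Phi_q(X)=F_q(X)\Big(\frac{X+q}{X-q}\Big)^{\frac{\ell-q}{2q}}.$$
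When $\sigma\to0$ we have $(X'-1)/(X-1)\to\varrho$, and therefore
$$\Phi^2\to\Big(\frac{\nu+b}b\Big)^N\varrho^{\,a}\Big(\frac{\nu+b}{\nu+a}\Big)^\nu=E^2.$$

Next we use
$$\frac{\theta^2}{1+\theta^2}=\frac{(1-q^2)X^2}{X^2-q^2},\qquad d\log\theta=-\frac{dX}{X(X^2-1)}.$$
Differentiation gives
$$d\log\Phi_q(X)=-\frac{(1-q^2)(X-\ell)}{(X^2-q^2)(X^2-1)}\,dX=\frac{\theta^2}{1+\theta^2}\Big(1-\frac\ell X\Big)d\log\theta.$$
The same formula holds with $(\ell,X')$ in place of $(q,X)$. Subtracting,
$$\frac2N\,\frac{d\log\Phi}{dX}=-\frac{\ell(1-q^2)}{(X^2-q^2)(X^2-1)}\Big(\frac X{X'}-1\Big).$$
Since $(X/X')^2=1+(1-\varrho)(X^2-1)$ and $X'\ge1$, the last bracket is at least $(1-\varrho)(X-1)$. Moreover $\ell(1-q^2)(1-\varrho)\ge\ell-q=2\nu q/N$. Thus
$$\frac{d\log\Phi}{dX}\le-\frac{\nu q}{(X^2-q^2)(X+1)}=-\frac{\nu q}{2X(X+1)}\,\frac{d\log(1+y^2)}{dX},$$
because $1+y^2=(X^2-q^2)/(1-q^2)$. We integrate, using $2X(X+1)\le12$ for $X\le2$, that is for $y\le y_1$, and the monotonicity of $\Phi$ for $X>2$. \qed

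\section*{Appendix B: A Liouville--Green estimate}
{\sc Proof of Lemma \ref{wkb}.} Put $\mathcal H=\chi^{1/2}|y|+\chi^{-1/2}|y'|$, so that $\mathcal H(0)\asymp1$. We first show that $\mathcal H\gtrsim e^{-Z}$.

Let $N\ge4$. Fix an absolute $c_1>0$ with $c_1\eps\le x_0/2$, and let $I_0=\{|\xi-\xi_0|\le c_1\eps\}$. On $I_0$ we have $\chi\asymp1/\eps$ by (\ref{near}), so $\mathcal H$ varies there by a bounded factor. Outside $I_0$ we have $\chi\asymp|V|^{1/2}$, and $w=\sinh\xi/\sinh\xi_0$ satisfies $|w-1|\gtrsim h^{-2/3}$. Furthermore
$$V=B^2x^2(1-w^{-2}),\qquad V'=\frac{2B^2x^3}{x_0^2w^2},\qquad|V''|\le\frac{4B^2x^2}{x_0^2w^2},$$
together with $d\xi=x\,dw/w$ and $x\le x_0\max\{1,w\}$. Consequently, outside $I_0$,
$$\frac{|V'|}{|V|^{3/2}}=\frac{2w}{h|w^2-1|^{3/2}}\lesssim1,$$
$$\int\Big(\frac{|V''|}{|V|^{3/2}}+\frac{V'^2}{|V|^{5/2}}\Big)d\xi\lesssim\frac1h\int\frac{(1+w^2)\,dw}{|w^2-1|^{5/2}}\lesssim1.$$
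For $N=3$ both quantities are bounded on $[0,\log A]$, since $|V'|+|V''|\lesssim|V|$ and $|V|^{1/2}=A/\cosh\xi$.

Now set $Y=|V|^{1/4}y$ and $d\zeta=|V|^{1/2}d\xi$. Then
$$Y_{\zeta\zeta}=({\rm sign}\,V+g)Y,\qquad g=-|V|^{-3/4}(|V|^{-1/4})''.$$
The two bounds above give $\mathcal H^2\asymp Y^2+Y_\zeta^2$ and $\int|g|\,d\zeta\lesssim1$ outside $I_0$. Since
$$\Big|\frac d{d\zeta}\log\sqrt{Y^2+Y_\zeta^2}\Big|\le1_{\{V>0\}}+\frac{|g|}2,$$
we obtain $\mathcal H\gtrsim e^{-Z}$.

Finally, divide $I$ into equal intervals $I'$ whose length is comparable to a small absolute multiple of $1/\bar\chi$. On each of them $\varpi$ varies by a bounded factor, and $|y''|\lesssim\bar\chi^2|y|$ implies
$$\sup_{I'}\big(|y|+|y'|/\bar\chi\big)\lesssim\frac1{|I'|}\int_{I'}|y|.$$
Hence the mean of $\varpi|y|$ over $I'$ is $\gtrsim\bar\chi^{-1/2}\inf_I\varpi e^{-Z}$. Summing over $I'$ and applying H\"older's inequality completes the proof. \qed

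\end{document}
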